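\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hac}{\cH_{\textnormal{anti-c}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dorb}{d^{\mathrm{orb}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

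\title{A short proof of the coarseness conjecture for free group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hayes, Jekel and Kunnawalkam Elayavalli that maximal amenable subalgebras of interpolated free group factors are coarse. Their extension of strong solidity and the Peterson--Thom conjecture follow from the same argument. The proof does not use $1$-bounded entropy, Pinsker algebras, exactness or local reflexivity, and it quotes no strong convergence theorem. The one random matrix norm estimate that it needs is derived from the canonical commutation relations and the Cauchy--Schwarz inequality.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about the free group factors concerns the position of their amenable subalgebras. Popa \cite{Popa83} proved that a free generator generates a maximal amenable subalgebra. Voiculescu \cite{Voi96} ruled out Cartan subalgebras by counting matrix approximations, and Ozawa and Popa \cite{OP} proved strong solidity: the normalizer of a diffuse amenable subalgebra generates an amenable algebra. Peterson and Thom \cite{PT} then conjectured that distinct maximal amenable subalgebras never have diffuse intersection. A stronger prediction, the \emph{coarseness conjecture}, was made by Hayes \cite[Conjecture 1.12]{Hayes18} and by Popa \cite[Conjecture 5.2]{Popa21}.

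Hayes \cite{Hayes22} reduced the Peterson--Thom conjecture to strong convergence for tensor products of independent random matrices. This was established by Belinschi and Capitaine \cite{BelCap} and by Bordenave and Collins \cite{BorCol}, and further proofs appear in \cite{MdlS,Parraud,CGVvH}. Combining it with the theory of $1$-bounded entropy, Hayes, Jekel and Kunnawalkam Elayavalli settled the coarseness conjecture \cite[Theorem 1.1]{HJK}. Our purpose is to prove their theorem from classical facts alone. We write $\cC_P=L^2(P)\otimes L^2(P)$ for the coarse $P$-$P$ bimodule.

\begin{thm}\label{thm:coarse}
Let $1<t\leq\infty$, and let $P$ be a maximal amenable subalgebra of $L(\bF_t)$. Then the $P$-$P$ bimodule $L^2(L(\bF_t))\ominus L^2(P)$ embeds into $\cC_P^{\oplus\infty}$.
\end{thm}

The obstruction to such an embedding is the \emph{anti-coarse space} $\Hac(P\leq N)$ of an inclusion $P\leq N$. It is the common kernel of all bounded $P$-$P$ bimodular maps $L^2(N)\to\cC_P$. We obtain Theorem \ref{thm:coarse} from the following form of \cite[Theorem 1.3]{HJK}.

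\begin{thm}\label{thm:solid}
Let $1<t\leq\infty$, and let $P\leq N=L(\bF_t)$ be diffuse and amenable. Then there is an amenable $Q$ with $P\leq Q\leq N$ and $\Hac(P\leq N)\subseteq L^2(Q)$.
\end{thm}

A $2\times2$ matrix argument of Popa \cite[Section 5]{Popa21} then gives the Peterson--Thom conjecture, together with a bimodule version of the intertwining dichotomy in \cite{HJK}.

\begin{cor}\label{cor:pairs}
Let $P_1,P_2$ be maximal amenable subalgebras of $N=L(\bF_t)$, where $1<t\leq\infty$.
\begin{enumerate}[(i)]
\item If $P_1\cap P_2$ is diffuse, then $P_1=P_2$.
\item Either the $P_1$-$P_2$ bimodule $L^2(N)$ embeds into $(L^2(P_1)\otimes L^2(P_2))^{\oplus\infty}$, or there is a nonzero partial isometry $v\in N$ with $v^*P_1v\subseteq P_2$ and $vP_2v^*\subseteq P_1$.
\end{enumerate}
\end{cor}

\textbf{Comments on the proof.} The strategy is that of Hayes \cite{Hayes22}: compare two independent random embeddings of $L(\bF_2)$ into a matrix ultraproduct. (See also \cite{HJK26}, which proposes a succinct route to the Peterson--Thom conjecture, conditional on a new random matrix conjecture.) We prove two things about these embeddings.

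First, they are approximately conjugate on the anti-coarse space of an amenable subalgebra. The existing argument constructs $1$-bounded entropy, proves that it is independent of generators and unchanged on adjoining the anti-coarse space \cite{Hayes18}, and converts zero entropy into conjugacy through a noncommutative functional calculus \cite{HJNS,Hayes22}. The interpolated factors are then reached in \cite{HJK} by studying corners and amplifications of Pinsker algebras. All of this can be skipped by conjugating the anti-coarse \emph{vectors} first and generating an algebra only afterwards. These vectors are almost fixed by a projection of small trace, so the only sets we have to cover are balls in linear subspaces of small dimension. The set on which two homomorphisms agree is an algebra automatically. The counting descends from \cite{Voi96,Hayes18}, and its combination with concentration of measure comes from \cite{HJNS,Hayes22}. Since the argument applies to any subalgebra of $L(\bF_2)$, it treats all $t$ at once.

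Second, any algebra on which they are approximately conjugate is amenable. This rests on Theorem \ref{thm:norm}, the hard half of the theorem of \cite{BelCap}, which we prove in full. The point is that, on vectors whose entries are polynomials of low degree, GUE matrices are close in norm to an exactly semicircular pair. We claim no priority for the underlying mechanism. Shlyakhtenko \cite[Section 4.3]{Shl} proves strong convergence for matrices of $q$-creation operators, $-1<q<1$, from approximate Cuntz relations. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW1} prove intrinsic freeness inequalities by restricting Fock space operators to subspaces of low order; see also \cite{BKNPW2}. In the form used here, the comparison passes directly to polynomials and to tensor products. Thus there is no linearization, no expansion in $1/n$, and no appeal to exactness.

The results of \cite{HJK} on ultrapowers, and on $1$-bounded entropy itself, are not reproved here.

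\textbf{Organization of the paper.} Section \ref{sec:prelim} records elementary properties of the anti-coarse space and lists the results that we quote. Section \ref{sec:two} proves the two assertions above, and Section \ref{sec:main} deduces the main results. The norm estimate is proved in Appendix \ref{app}, which uses only the notation of Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $P\leq N$ for a unital inclusion of tracial von Neumann algebras. Apart from the matrix ultraproduct, these algebras have separable predual. On $M_n(\bC)$ the norm $\|\cdot\|_2$ comes from the normalized trace $\tr=\frac1n\Tr$. For tuples we put $\|\xi\|_2^2=\sum_j\|\xi_j\|_2^2$, and maps are applied entry by entry. An element $T=\sum_ja_j\otimes b_j^{\op}$ acts on a bimodule by $T\#\xi=\sum_ja_j\xi b_j$.

\subsection{The anti-coarse space}

The next lemma is folklore; compare \cite[Section 3]{Hayes18}.

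\begin{lem}\label{lem:anti}
Let $P\leq N$ and $\cH=\Hac(P\leq N)$.
\begin{enumerate}[(i)]
\item $\cH$ is a $P$-$P$ sub-bimodule with no nonzero bounded bimodular map to $\cC_P$.
\item $L^2(N)\ominus\cH$ embeds into $\cC_P^{\oplus\infty}$.
\item $\cH$ contains every vector that commutes with a diffuse $D\leq P$. In particular, $L^2(P)\subseteq\cH$ if $P$ is diffuse.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Kernels of bimodular maps are sub-bimodules, and a bimodular map on $\cH$ extends by zero to $L^2(N)$.

(ii) Take a maximal orthogonal family of nonzero sub-bimodules of $L^2(N)$ that embed into $\cC_P$. It is countable. Let $\cH_0$ be the orthocomplement of its sum. A bimodular map to $\cC_P$ must vanish on $\cH_0$, since otherwise the polar decomposition of its restriction would enlarge the family. Hence $\cH_0\subseteq\cH$, and $\cH^\perp\subseteq\cH_0^\perp$ embeds into $\cC_P^{\oplus\infty}$.

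(iii) Choose unitaries $w_j\in D$ tending weakly to $0$. Then $\ip{w_j\eta w_j^*,\zeta}\to0$ for simple tensors $\eta,\zeta\in P\otimes P$, and hence for all $\eta,\zeta\in\cC_P$. So $\cC_P$ has no nonzero $D$-central vector, and every bimodular map to $\cC_P$ kills the $D$-central vectors. For the last assertion apply this to the vector $1$.
\end{proof}

\subsection{Classical tools}

Let $\cF$ be the full Fock space, with orthonormal basis $(\delta_w)$ indexed by the words in $\{1,2\}$. Put $\ell_k\delta_w=\delta_{kw}$ and $s_k=\ell_k+\ell_k^*$. From now on $s=(s_1,s_2)$ and $M=W^*(s)$, with the trace $\tau$ given by the empty word. Thus $s$ is a free semicircular pair, $L^2(M)=\cF$, and $M\cong L(\bF_2)$ \cite[Section 2.6]{VDN}. Let $\cA$ be the $*$-algebra of noncommutative polynomials in two self-adjoint variables.

A \emph{GUE pair} is a random element of $M_n(\bC)_{sa}^2$ with density proportional to $\exp(-n^2\|x\|_2^2/2)$. Let $X^{(n)},Y^{(n)}$, $n\geq1$, be independent GUE pairs. Fix a free ultrafilter $\omega$, and let $(\cM,\tau_\omega)=\prod_{n\to\omega}(M_n(\bC),\tr)$. We use the following facts.

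\begin{enumerate}
\item[\textbf{F1:}] (Connes \cite{Connes}; see \cite[Chapters 6 and 11]{BO}.) A tracial von Neumann algebra $Q$ is amenable if and only if it is generated by an increasing sequence of finite-dimensional subalgebras, if and only if
\[
\Bigl|\sum_j\tau(a_jb_j)\Bigr|\leq\Bigl\|\sum_ja_j\otimes b_j^{\op}\Bigr\|_{\min}
\]
for all finite families $a_j,b_j\in Q$.

\item[\textbf{F2:}] (Dykema \cite{Dyk}, R\u adulescu \cite{Rad}.) For $1<t\leq\infty$, the algebra $M_2(L(\bF_t))$ is an interpolated free group factor, and $L(\bF_t)*L(\bF_\infty)\cong L(\bF_\infty)$. As $\bF_\infty$ is a subgroup of $\bF_2$, we may therefore regard $L(\bF_t)\leq M$.

\item[\textbf{F3:}] For $x\in M$, let $x_p$ be its component in the span of the words of length $p$. Then $x_p$ is a polynomial in $s$, and $\|x_p\|\leq(p+1)\|x_p\|_2$ \cite{Boz}. For $0<\theta<1$, the formula $\Phi_\theta(x)=\sum_p\theta^px_p$ defines a unital completely positive map on $M$ \cite[Section 2.6]{VDN}.

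\item[\textbf{F4:}] (Voiculescu \cite{Voi91}; see \cite[Section 5.4]{AGZ}.) Almost surely, $\tr f(X^{(n)})\to\tau(f(s))$ for all $f\in\cA$.

\item[\textbf{F5:}] (Gaussian concentration \cite{Ledoux}.) If $g$ is a standard Gaussian vector in a Euclidean space, $\psi$ is real-valued and $K$-Lipschitz, and $\delta>0$, then $\bP(\psi(g)>\bE\psi(g)+\delta)\leq\exp(-\delta^2/(2K^2))$.

\item[\textbf{F6:}] If $B$ is finite-dimensional, every $*$-homomorphism $B\to\cM$ lifts to a sequence of $*$-homomorphisms $B\to M_n(\bC)$, not necessarily unital.
\end{enumerate}

The last fact is the usual lifting of matrix units. Lift the diagonal units to orthogonal projections $p_i$ by spectral calculus. In each simple summand, lift $e_{i1}$ to an element of $p_iM_n(\bC)p_1$ with polar part $v_i$, and put $q=\bigwedge_iv_i^*v_i$. Then the $v_iqv_j^*$ are matrix units lifting the $e_{ij}$.

\subsection{Random embeddings}

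For $F=\sum_jf_j\otimes g_j\in\cA\otimes\cA$, write $F(x,y)=\sum_jf_j(x)\otimes g_j(y)$. The following is proved in Appendix \ref{app}.

\begin{thm}\label{thm:norm}
Almost surely, every $F\in\cA\otimes\cA$ satisfies
\[
\limsup_{n\to\infty}\|F(X^{(n)},Y^{(n)})\|\leq\|F(s,s)\|_{\min}.
\]
\end{thm}

Let $\Omega_n=\{x\in M_n(\bC)_{sa}^2:\|x_1\|,\|x_2\|\leq3\}$. Call $x=(x^{(n)})_n$ a \emph{microstate sequence} if $x^{(n)}\in\Omega_n$ for large $n$ and $\tr f(x^{(n)})\to\tau(f(s))$ for all $f\in\cA$. In that case $s_k\mapsto(x_k^{(n)})_{n\to\omega}$ extends to a trace-preserving embedding $\pi_x\colon M\to\cM$, and then to an isometry of $L^2$-spaces. By F4 and Theorem \ref{thm:norm}, $X=(X^{(n)})_n$ and $Y=(Y^{(n)})_n$ are almost surely microstate sequences.

\section{Conjugacy of independent random embeddings}\label{sec:two}

This section proves the following two statements.

\begin{prop}\label{prop:conj}
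Let $P\leq N\leq M$ with $P$ amenable. Almost surely, there are unitaries $u_m\in\cM$ such that
\[
\lim_{m\to\infty}\|\pi_X(\xi)-u_m\pi_Y(\xi)u_m^*\|_2=0\qquad\text{for all }\xi\in\Hac(P\leq N).
\]
\end{prop}

\begin{prop}\label{prop:amen}
Almost surely, for every $N\leq M$ and every sequence of unitaries $u_m\in\cM$, the space
\[
\cE=\Bigl\{\xi\in L^2(N):\lim_{m\to\infty}\|\pi_X(\xi)-u_m\pi_Y(\xi)u_m^*\|_2=0\Bigr\}
\]
equals $L^2(Q)$ for some amenable $Q\leq N$.
\end{prop}

For the next two lemmas, fix $P\leq N\leq M$ with $P$ amenable, put $\cH=\Hac(P\leq N)$, and fix a tuple $\xi\in\cH^m$ with $\|\xi\|_2\leq1$. The first lemma is the bimodule analogue of the fact that a singular measure lives on a small set.

\begin{lem}\label{lem:small}
For every $\eps>0$ there are a finite-dimensional $B\leq P$ and a projection $e\in B\otimes B^{\op}$ such that $(\tau\otimes\tau)(e)<\eps$ and $\|\xi-e\#\xi\|_2<\eps$.
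\end{lem}

\begin{proof}
By F1, $P$ is generated by finite-dimensional algebras $B_1\leq B_2\leq\cdots$. The closure of
\[
\Bigl\{(T\#\xi,\ T\#(1\otimes1)):T\in\bigcup_jB_j\otimes B_j^{\op}\Bigr\}
\]
is a $P$-$P$ sub-bimodule of $\cH^m\oplus\cC_P$. The projection onto it is bimodular, so its corner $\cH^m\to\cC_P$ vanishes by Lemma \ref{lem:anti}(i). Being self-adjoint, this projection is block diagonal. It fixes $(\xi,1\otimes1)$, and therefore fixes $(\xi,0)$. So for some $B=B_j$ there is $T\in B\otimes B^{\op}$ with
\[
\|\xi-T\#\xi\|_2<\eps/2,\qquad\|T\|_2^2=\|T\#(1\otimes1)\|^2<\eps^3/4.
\]
Let $e$ be the spectral projection of $|T^*|$ for $(\eps/2,\infty)$. Then $(\tau\otimes\tau)(e)\leq4\eps^{-2}\|T\|_2^2<\eps$. Also $\|(1-e)T\|\leq\eps/2$, whence
\[
\|(1-e)\#\xi\|_2\leq\|\xi-T\#\xi\|_2+\|((1-e)T)\#\xi\|_2<\eps.\qedhere
\]
\end{proof}

On $M_n(\bC)^m$ consider the pseudometric $\dorb(y,z)=\min_U\|y-UzU^*\|_2$, where $U$ ranges over the unitary matrices.

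\begin{lem}\label{lem:cover}
Let $0<\delta<1$, and let $f\in\cA^m$ satisfy $\|f(s)-\xi\|_2<\delta$. For every $c>0$ there are finite sets $Z_n\subseteq M_n(\bC)^m$, with $|Z_n|\leq\exp(cn^2)$ for large $n$, such that every microstate sequence $x$ satisfies
\[
\lim_{n\to\omega}\min_{z\in Z_n}\dorb(f(x^{(n)}),z)\leq3\delta.
\]
\end{lem}

\begin{proof}
Choose $0<\eps<\delta$ with $2m\eps\log(1+4/\delta)<c$. Take $B$ and $e=\sum_ja_j\otimes b_j^{\op}$ from Lemma \ref{lem:small}. Since $1-e$ is a contraction, $\|f(s)-e\#f(s)\|_2<2\delta$.

For a possibly nonunital $*$-homomorphism $\rho\colon B\to M_n(\bC)$, the map $e_\rho(z)=\sum_j\rho(a_j)z\rho(b_j)$ is an orthogonal projection on $M_n(\bC)$. Its rank is its trace, namely $n^2\sum_j\tr\rho(a_j)\tr\rho(b_j)$. The unitary conjugacy class of $\rho$ is determined by multiplicities, so there are at most $(n+1)^{\dim B}$ classes. Choose one $\rho$ from each class for which $e_\rho$ has rank at most $\eps n^2$, and choose a minimal $\delta$-net in the ball of radius $2$ of $(\operatorname{ran}e_\rho)^m$. Let $Z_n$ be the union of these nets. Each ball has real dimension at most $2m\eps n^2$, so comparing volumes gives
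\[
|Z_n|\leq(n+1)^{\dim B}(1+4/\delta)^{2m\eps n^2}\leq\exp(cn^2)\qquad\text{for large }n.
\]

Given a microstate sequence $x$, lift $\pi_x|_B$ to $(\rho_n)_n$ by F6. Since $\pi_x$ preserves the trace, as $n\to\omega$ we have
\begin{gather*}
n^{-2}\operatorname{rank}e_{\rho_n}\to(\tau\otimes\tau)(e)<\eps,\qquad\|f(x^{(n)})\|_2\to\|f(s)\|_2<2,\\
\|f(x^{(n)})-e_{\rho_n}(f(x^{(n)}))\|_2\to\|f(s)-e\#f(s)\|_2<2\delta.
\end{gather*}
By the first line, for $\omega$-almost all $n$ some unitary conjugate of $e_{\rho_n}(f(x^{(n)}))$ lies in one of the chosen balls, hence within $\delta$ of $Z_n$. The second line finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conj}]
Let $\xi\in\cH^m$ be as above and let $0<\delta<1$. Choose $f\in\cA^m$ with $\|f(s)-\xi\|_2<\delta$. There is $L>0$, independent of $n$, such that $f$ is $L$-Lipschitz on $\Omega_n$ with respect to $\|\cdot\|_2$. Put $c=\delta^2/(8L^2)$, and take the deterministic sets $Z_n$ of Lemma \ref{lem:cover}.

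For $z\in Z_n$, extend $x\mapsto\dorb(f(x),z)$ from $\Omega_n$ to an $L$-Lipschitz real function $\psi_z$ on $M_n(\bC)_{sa}^2$. The difference $\psi_z(Y^{(n)})-\psi_z(X^{(n)})$ has mean zero and is a $(\sqrt2L/n)$-Lipschitz function of the standard Gaussian vector $(nX^{(n)},nY^{(n)})$. By F5, it exceeds $\delta$ with probability at most $\exp(-2cn^2)$. Since $\sum_n|Z_n|\exp(-2cn^2)<\infty$, the Borel--Cantelli lemma shows that almost surely, for all large $n$,
\begin{equation}\label{eq:conc}
\dorb(f(Y^{(n)}),z)\leq\dorb(f(X^{(n)}),z)+\delta\qquad\text{for all }z\in Z_n.
\end{equation}
Fix an outcome for which \eqref{eq:conc} holds and $X,Y$ are microstate sequences. Taking $z$ nearest to $f(X^{(n)})$ gives
\[
\lim_{n\to\omega}\dorb(f(X^{(n)}),f(Y^{(n)}))\leq3\delta+4\delta.
\]
The minimizing unitaries define a unitary $u\in\cM$ with $\|\pi_X(f(s))-u\pi_Y(f(s))u^*\|_2\leq7\delta$. Hence $\|\pi_X(\xi)-u\pi_Y(\xi)u^*\|_2\leq9\delta$.

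Now choose $\xi_1,\xi_2,\ldots$ with dense span in $\cH$ and $\sum_j\|\xi_j\|_2^2\leq1$. For each $m$, apply the above to $(\xi_1,\ldots,\xi_m)$ and $\delta=2^{-m}$ to get $u_m$. Only countably many null sets are discarded. The required convergence holds for each $\xi_j$, and extends to $\cH$ by linearity and density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amen}]
We first show that almost surely, for all unitaries $u\in\cM$ and all finite families $a_j,b_j\in M$,
\begin{equation}\label{eq:min}
\Bigl|\sum_j\tau_\omega\bigl(u^*\pi_X(a_j)u\pi_Y(b_j)\bigr)\Bigr|\leq\Bigl\|\sum_ja_j\otimes b_j^{\op}\Bigr\|_{\min}.
\end{equation}
Suppose that $a_j=f_j(s)$ and $b_j=g_j(s)$ with $f_j,g_j\in\cA$. Let $\check g_j$ be $g_j$ with its monomials reversed, and put $F=\sum_jf_j\otimes\check g_j$. The operator $z\mapsto\sum_jf_j(X^{(n)})zg_j(Y^{(n)})$ on $(M_n(\bC),\|\cdot\|_2)$ is unitarily equivalent to $F(X^{(n)},(Y^{(n)})^{\mathsf T})$. So the left side of \eqref{eq:min} is at most $\limsup_n\|F(X^{(n)},(Y^{(n)})^{\mathsf T})\|$. The right side is $\|F(s,s^{\op})\|_{\min}$, which equals $\|F(s,s)\|_{\min}$ because $s^{\op}$ is again a free semicircular pair. Transposition preserves the GUE, so Theorem \ref{thm:norm} gives \eqref{eq:min} for polynomials. By continuity it holds for $a_j,b_j\in C^*(s)$.

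By F3, the series defining $\Phi_\theta(x)$ converges in norm, so $\Phi_\theta(M)\subseteq C^*(s)$. Given $a_j,b_j\in M$, apply \eqref{eq:min} to $\Phi_\theta(a_j)$ and $\Phi_\theta(b_j)$. This does not increase the right side, since $\Phi_\theta\otimes\Phi_\theta^{\op}$ is contractive for the minimal norm. As $\theta\to1$ we have $\|\Phi_\theta(x)-x\|_2\to0$, so the left side converges. This proves \eqref{eq:min}.

The space $\cE$ is closed and $*$-invariant. The set $Q=\cE\cap N$ is a unital $*$-algebra whose unit ball is $\|\cdot\|_2$-closed, so $Q\leq N$ and $L^2(Q)\subseteq\cE$. Conversely, let $\xi=\xi^*\in\cE$, viewed as a self-adjoint operator affiliated with $N$. For self-adjoint $\eta,\zeta\in L^2(\cM)$, the resolvent identity gives
\[
\|(\eta+i)^{-1}-(\zeta+i)^{-1}\|_2\leq\|\eta-\zeta\|_2.
\]
Taking $\eta=\pi_X(\xi)$ and $\zeta=u_m\pi_Y(\xi)u_m^*$ shows that $(\xi+i)^{-1}\in Q$, so $\xi\in L^2(Q)$. Thus $\cE=L^2(Q)$.

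Finally, for $a,b\in Q$ we have $\tau_\omega(u_m^*\pi_X(a)u_m\pi_Y(b))\to\tau(ab)$. So \eqref{eq:min} yields the inequality in F1, and $Q$ is amenable.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Coarseness of maximal amenable subalgebras}

\begin{proof}[Proof of Theorem \ref{thm:solid}]
Regard $N\leq M$ by F2, and fix an outcome for which Propositions \ref{prop:conj} and \ref{prop:amen} both hold. The first provides unitaries $u_m$ for which $\Hac(P\leq N)\subseteq\cE$. By the second, $\cE=L^2(Q)$ with $Q\leq N$ amenable. Lemma \ref{lem:anti}(iii) gives $P\leq Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Put $N=L(\bF_t)$. We first check that $P$ is diffuse. Suppose that $p\in P$ is a minimal projection, with central support $z$ in $P$. Then $Pz\subseteq zNz$ is isomorphic to $M_k(\bC)\otimes1\subseteq M_k(\bC)\otimes pNp$ for some $k$. Replacing the summand $Pz$ by $M_k(\bC)\otimes D$, with $D\leq pNp$ diffuse and abelian, contradicts maximality.

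So Theorem \ref{thm:solid} applies, and maximality forces $Q=P$. Therefore
\[
L^2(N)\ominus L^2(P)\subseteq L^2(N)\ominus\Hac(P\leq N),
\]
and the right side embeds into $\cC_P^{\oplus\infty}$ by Lemma \ref{lem:anti}(ii).
\end{proof}

\subsection{Intertwining and the Peterson--Thom conjecture}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
By F2, Theorem \ref{thm:solid} applies to the diagonal subalgebra $P=P_1\oplus P_2$ of $M_2(N)$. Let $Q$ be the resulting amenable algebra. Its corner $e_{ii}Qe_{ii}$ is amenable and contains $P_i\otimes e_{ii}$, so the two are equal. Consequently, whenever $v\otimes e_{12}\in Q$, we have $v^*P_1v\subseteq P_2$ and $vP_2v^*\subseteq P_1$.

(i) The element $1\otimes e_{12}$ commutes with the diffuse algebra $\{a\oplus a:a\in P_1\cap P_2\}$. It lies in $Q$ by Lemma \ref{lem:anti}(iii), so we may take $v=1$.

(ii) If $e_{11}Qe_{22}\neq0$, polar decomposition provides $v$. Otherwise $L^2(N)\otimes e_{12}$ is orthogonal to $L^2(Q)$. By Lemma \ref{lem:anti}(ii), it then embeds into a multiple of $e_{11}\cC_Pe_{22}\cong L^2(P_1)\otimes L^2(P_2)$.
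\end{proof}

\appendix

\section{The norm estimate via creation operators}\label{app}

\subsection{Gaussian creation operators}

Fix $n$, and let $\gamma$ be the law of a GUE pair. Write $x_{kij}$ for the $(i,j)$ entry of the $k$th matrix. Thus $\overline{x_{kij}}=x_{kji}$, and $\gamma$ has density proportional to $\exp(-\frac n2\sum x_{kij}x_{kji})$. On the polynomials in these $2n^2$ variables, regarded as a subspace of $L^2(\gamma)$, put $a_{kij}=n^{-1/2}\,\partial/\partial x_{kij}$. Integration by parts gives
\begin{equation}\label{eq:adj}
a_{kij}^*=n^{1/2}x_{kij}-a_{kji}.
\end{equation}
Hence $a_\mu a_\nu^*-a_\nu^*a_\mu=\delta_{\mu\nu}$ for all triples $\mu,\nu$.

Let $\cG_p$ consist of the polynomials of degree at most $p$ that are orthogonal to all polynomials of degree less than $p$. Since $a_\mu$ lowers degrees and its adjoint raises them by at most one, $a_\mu\cG_p\subseteq\cG_{p-1}$ and $a_\mu^*\cG_p\subseteq\cG_{p+1}$. For $\phi\in\cG_p$, the elements $\sum_\mu a_\mu^*a_\mu\phi$ and $p\phi$ of $\cG_p$ have the same terms of degree $p$, by Euler's identity. They are therefore equal, and
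\begin{equation}\label{eq:number}
\sum_\mu\|a_\mu\phi\|^2=p\|\phi\|^2\qquad(\phi\in\cG_p).
\end{equation}

Put $\cK_p=\cG_p^{\,n}\subseteq L^2(\gamma;\bC^n)$ and $\cK_{\leq p}=\cK_0\oplus\cdots\oplus\cK_p$. The random matrix $X_k=(x_{kij})_{i,j}$ acts on polynomial vectors by multiplication. By \eqref{eq:adj},
\[
X_k=A_k+A_k^*,\qquad\text{where}\quad(A_k\eta)_i=n^{-1/2}\sum_ja_{kij}^*\eta_j.
\]

\begin{lem}\label{lem:row}
Define $A^{(p)}\colon\cK_p\oplus\cK_p\to\cK_{p+1}$ by $A^{(p)}(\eta_1,\eta_2)=A_1\eta_1+A_2\eta_2$. Then $\|(A^{(p)})^*A^{(p)}-1\|\leq p/n$.
\end{lem}

\begin{proof}
Let $\eta=(\eta_1,\eta_2)$ have entries $\eta_{kj}\in\cG_p$. The commutation relations give
\[
\|A^{(p)}\eta\|^2=\frac1n\sum_i\Bigl\|\sum_{k,j}a_{kij}^*\eta_{kj}\Bigr\|^2
=\|\eta\|^2+\frac1n\sum_{i,k,j,l,h}\ip{a_{lih}\eta_{kj},\,a_{kij}\eta_{lh}}.
\]
By Cauchy--Schwarz and \eqref{eq:number}, the last sum has absolute value at most
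\[
\sum_{k,j}\sum_{l,i,h}\|a_{lih}\eta_{kj}\|^2=p\|\eta\|^2.\qedhere
\]
\end{proof}

\subsection{Comparison with a semicircular pair}

\begin{lem}\label{lem:model}
There are a Hilbert space $\cL\supseteq\cK_{\leq n}$ and a pair $S=(S_1,S_2)$ of operators on $\cL$, unitarily equivalent to a multiple of $s$, such that
\[
\|X_k\eta-S_k\eta\|\leq\frac{2p}n\|\eta\|\qquad\text{for }p<n\text{ and }\eta\in\cK_{\leq p}.
\]
\end{lem}

\begin{proof}
Put $\cL_p=\cK_p$ for $p\leq n$. For $p<n$, Lemma \ref{lem:row} shows that the polar part $V^{(p)}\colon\cL_p\oplus\cL_p\to\cL_{p+1}$ of $A^{(p)}$ is an isometry. Since $|\lambda-1|\leq|\lambda^2-1|$ for $\lambda\geq0$, it also gives
\begin{equation}\label{eq:polar}
\|A^{(p)}-V^{(p)}\|=\bigl\||A^{(p)}|-1\bigr\|\leq p/n.
\end{equation}
For $p\geq n$, put $\cL_{p+1}=\cL_p\oplus\cL_p$ and let $V^{(p)}$ be the identity. On $\cL=\bigoplus_p\cL_p$, define $V_1,V_2$ by $V_1\eta_1+V_2\eta_2=V^{(p)}(\eta_1,\eta_2)$ for $\eta_1,\eta_2\in\cL_p$. These are isometries with orthogonal ranges.

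We now use the Wold decomposition (compare \cite{Popescu}). Let $W=\ker V_1^*\cap\ker V_2^*$. The subspaces $V_wW$, where $V_w$ is the product along a word $w$, are pairwise orthogonal. They span $\cL$ by induction on $p$, because $\cL_0\subseteq W$ and
\[
\cL_{p+1}=V_1\cL_p\oplus V_2\cL_p\oplus(W\cap\cL_{p+1}).
\]
So $\delta_w\otimes\zeta\mapsto V_w\zeta$ is a unitary $\cF\otimes W\to\cL$ carrying $\ell_k\otimes1$ to $V_k$.

Set $S_k=V_k+V_k^*$. On $\cK_{\leq p}$ we have $X_k-S_k=(A_k-V_k)+(A_k^*-V_k^*)$. Each bracket sends distinct $\cK_q$ to orthogonal subspaces, so it has norm at most $p/n$ on $\cK_{\leq p}$ by \eqref{eq:polar}.
\end{proof}

\subsection{Proof of the norm estimate}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
It suffices to treat a single $F$. Indeed, the estimate then holds simultaneously for all $F$ with coefficients in $\mathbb Q+i\mathbb Q$. These include the monomials, so the general case follows by approximating coefficients. Replacing $F$ by $F^*F$, we may also assume that $F$ is self-adjoint. Let $d\geq1$ bound its total degree, and put $\kappa=\|F(s,s)\|_{\min}$.

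Fix $n$ and drop it from the superscripts. For $p\leq n$, the space $\cD_p=\cK_{\leq p}\otimes\cK_{\leq p}$ lies both in $L^2(\gamma\otimes\gamma;\bC^n\otimes\bC^n)$ and in $\cL\otimes\cL$. For $p<n$, multiplication by $X_k\otimes1$ or $1\otimes Y_k$ maps $\cD_p$ into $\cD_{p+1}$. By Lemma \ref{lem:model}, it differs there from $S_k\otimes1$ or $1\otimes S_k$ by at most $2p/n$ in norm, and in particular has norm at most $4$. Replacing the letters of each monomial one at a time, we find $C$ depending only on $F$ such that
\[
\|F(X,Y)\eta-F(S,S)\eta\|\leq C\,\frac{p+d}n\,\|\eta\|\qquad(\eta\in\cD_p,\ p+d\leq n).
\]
Now $\|F(S,S)\|=\kappa$, because $S$ is a multiple of $s$. So $F(X,Y)$ maps $\cD_p$ into $\cD_{p+d}$ with norm at most $\kappa+C(p+d)/n$.

Let $rd\leq n$, and apply this $r$ times to a constant unit vector $v\in\cD_0=\bC^n\otimes\bC^n$. We get $\bE\|F(X,Y)^rv\|^2\leq(\kappa+Crd/n)^{2r}$. Summing over an orthonormal basis,
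\[
\bE\|F(X,Y)\|^{2r}\leq\bE\Tr\bigl(F(X,Y)^{2r}\bigr)\leq n^2\Bigl(\kappa+\frac{Crd}n\Bigr)^{2r}.
\]
Take $r=\lfloor\sqrt n\rfloor$. For $\eps>0$ and large $n$, Markov's inequality gives
\[
\bP\bigl(\|F(X^{(n)},Y^{(n)})\|\geq\kappa+2\eps\bigr)\leq n^2\Bigl(\frac{\kappa+\eps}{\kappa+2\eps}\Bigr)^{2\lfloor\sqrt n\rfloor}.
\]
The right side is summable in $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
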